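\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of the Poisson limit for the smallest gaps\\
of the two-dimensional Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier proved that the smallest gaps of the determinantal Coulomb gas in the
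plane, magnified by $n^{3/4}$ and recorded together with their locations, are
asymptotically Poisson. We give a short and elementary proof. It rests on the
fact that conditioning on $m$ particles removes only $m$ dimensions from an
$n$-dimensional space of polynomials. Together with the sub-mean value
inequality and Cauchy's estimates, this shows that the limiting intensity of
close pairs is unaffected by conditioning, and the Poisson limit follows by
induction on moments. No bulk expansion, edge expansion or off-diagonal decay of
the correlation kernel is needed. The proof applies to every $C^{2}$ potential
with the usual growth, whatever the shape of the droplet.
\end{abstract}

\section{Introduction}

Let $z_{1},\ldots,z_{n}$ be random points of $\C$ with joint law
\begin{align}\label{gas}
\frac{1}{Z_{n}}\prod_{1\leq j<k\leq n}|z_{j}-z_{k}|^{2}
\prod_{j=1}^{n}e^{-nQ(z_{j})}d^{2}z_{j}.
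\end{align}
Here $d^{2}z$ is area measure and $Z_{n}$ makes the total mass equal to one.
This is the Coulomb gas at inverse temperature $\beta=2$ in the potential
$Q:\C\to\R$, and also the eigenvalue law of the random normal matrix model.

\medskip A typical particle lies at distance of order $n^{-1/2}$ from its
nearest neighbor, but the closest pairs are only of order $n^{-3/4}$ apart. Shi
and Jiang \cite{SJ} showed that these pairs are asymptotically Poisson when
$Q(z)=|z|^{2}$. Charlier \cite{Ch} extended this to a large class of real
analytic potentials, by means of precise asymptotics for the correlation kernel
in the bulk and at the edge. Our aim is to prove Charlier's theorem without
such asymptotics.

\medskip Both works use a method developed in dimension one by Soshnikov
\cite{So} and by Ben Arous and Bourgade \cite{BAB}. Poisson limits for the
smallest gaps are also known for circular $\beta$-ensembles with integer $\beta$
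\cite{FW} and for Wigner matrices \cite{Bo}, and, in dimension two, for the
non-real bulk eigenvalues of real Ginibre matrices \cite{LM} and for zeros of
Gaussian analytic functions \cite{FY}. For the largest gaps of the complex
Ginibre ensemble, see \cite{LO}.

\medskip Our only hypotheses are that $Q\in C^{2}(\C)$ and that, for some
$\epsilon>0$,
\begin{align}\label{growth}
Q(z)\geq(2+\epsilon)\log|z|\qquad\mbox{whenever $|z|$ is large enough.}
\end{align}
The limit is described by the equilibrium measure $\mu$, the probability measure
that minimizes $\iint\log\frac{1}{|z-w|}d\mu(z)d\mu(w)+\int Q\,d\mu$. We use
the following classical facts, see \cite[Chapters I and II]{ST} and \cite{HM}.
The support $\cS$ of $\mu$, known as the droplet, is compact, and
\begin{align}\label{rho}
d\mu(z)=\rho(z)d^{2}z,\qquad \rho=\frac{\Delta Q}{4\pi}\mathbf{1}_{\cS},
\qquad \Delta=\partial_{x}^{2}+\partial_{y}^{2}.
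\end{align}
For a suitable constant $\ell_{Q}$, the function
$\hQ(z):=\ell_{Q}+2\int\log|z-w|\,d\mu(w)$ satisfies
\begin{align}\label{EL}
\hQ=Q\ \mbox{ on }\cS,\qquad \hQ\leq Q\ \mbox{ on }\C.
\end{align}

Order $\C$ lexicographically: $z\prec w$ means that $\im z<\im w$, or that
$\im z=\im w$ and $\re z<\re w$. Label the particles so that
$z_{1}\prec\dots\prec z_{n}$, and for $i<n$ let $z_{i^{*}}$ be the point among
$z_{i+1},\ldots,z_{n}$ closest to $z_{i}$. As in \cite{Ch}, the gaps and their
locations are encoded by the point process
\begin{align*}
\chi^{(n)}=\sum_{i=1}^{n-1}\delta_{(n^{3/4}(z_{i^{*}}-z_{i}),\,z_{i})}
\quad\mbox{on }\HH_{+}\times\C,\qquad \HH_{+}:=\{u\in\C:\im u\geq0\}.
\end{align*}

\begin{theorem}\label{thm}
Let $Q\in C^{2}(\C)$ satisfy \eqref{growth}, and let $\chi$ be the Poisson point
process on $\HH_{+}\times\C$ such that
\begin{align}\label{intensity}
\E[\chi(B\times\Omega)]=\bigg(\pi^{2}\int_{\Omega\cap\cS}\rho(z)^{3}d^{2}z\bigg)
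\bigg(\int_{B}|u|^{2}\frac{d^{2}u}{\pi}\bigg)
\end{align}
for all bounded Borel sets $B\subset\HH_{+}$, $\Omega\subset\C$. Then
$\chi^{(n)}\to\chi$ weakly as $n\to\infty$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{Ch}, where it is assumed in addition that $Q$ is real
analytic and strictly subharmonic near $\cS$, that $\hQ<Q$ outside $\cS$, and
that $\partial\cS$ is a smooth Jordan curve. It was anticipated in
\cite[Remark 1.2]{Ch} that the last two conditions, as well as the smoothness of
$Q$ on all of $\C$, could be relaxed. For the global smoothness, see
Remark \ref{rem:singular}.
\end{remark}

List the vectors $n^{3/4}(z_{j}-z_{i})$, $i<j$, in order of increasing modulus,
and write the $\ell$-th one as $t_{\ell}^{(n)}e^{i\theta_{\ell}^{(n)}}$ with
$t_{\ell}^{(n)}>0$ and $\theta_{\ell}^{(n)}\in[0,\pi)$. We also recover
\cite[Corollary 1.3]{Ch} under the present hypotheses.

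\begin{corollary}\label{cor}
Let $Q$ be as in Theorem \ref{thm}, let $\cJ=\pi^{2}\int\rho(z)^{3}d^{2}z$, and
fix $k\geq1$. Then $(t_{\ell}^{(n)},\theta_{\ell}^{(n)})_{\ell=1}^{k}$ converges
in law to $(t_{\ell},\theta_{\ell})_{\ell=1}^{k}$, where $(t_{1},\ldots,t_{k})$
has density
\begin{align*}
\cJ^{k}e^{-\frac{\cJ}{4}x_{k}^{4}}\prod_{\ell=1}^{k}x_{\ell}^{3},
\qquad 0<x_{1}<\dots<x_{k},
\end{align*}
and the angles are uniform on $[0,\pi)$, independent of each other and of
$(t_{1},\ldots,t_{k})$. In particular, the density of $t_{k}$ is
$\frac{\cJ^{k}}{(k-1)!\,4^{k-1}}x^{4k-1}e^{-\frac{\cJ}{4}x^{4}}$, $x>0$.
\end{corollary}

\paragraph{Outline.} The proof in \cite{Ch} computes the correlation functions
of a thinned process by inclusion--exclusion. The intensity of close pairs comes
from a bulk expansion of the kernel \cite{Am}, and the independence of distant
pairs from its off-diagonal decay \cite{AHM}. Dominated convergence is justified
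by a two-term edge expansion \cite[Theorem 2.4]{Ch}, derived from the
asymptotics of planar orthogonal polynomials in \cite{HW}. (That expansion is a
result in its own right, and we do not reprove it.)

We replace all of these steps by one statement: \emph{the intensity of close
pairs converges in $L^{1}$, and the limit is the same after conditioning on any
fixed number of particles, wherever they are.} In Section \ref{sec:kernel}, a
pointwise upper bound and a count of dimensions determine the one-point function
of the conditioned gas (Lemma \ref{lem:one}). By Cauchy's estimates, this in turn
determines the two-point function at short distance (Lemma \ref{lem:two}). These
estimates do not distinguish the edge from the bulk. In Section \ref{sec:proof},
conditioning on one close pair gives the recursion satisfied by Poisson moments
(Lemma \ref{lem:moments}).

Several ingredients are borrowed. For the unconditioned gas,
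Lemma \ref{lem:one} and the argument for it are due to Berman
\cite[Section 3]{Be}; we include the short proof in full. The use of compactness
to recover a rescaled kernel from its diagonal appears in \cite{AKM,HW}. The
conditioned gases are the reduced Palm measures of \eqref{gas}, which were
described for general determinantal processes in \cite{ShT}. Palm measures are a
standard tool in Poisson approximation, and were applied to large gaps of
determinantal processes in \cite{Ot,LO}, together with couplings and negative
association. The point of this note is that Berman's count of dimensions is
insensitive to conditioning, so that it yields the asymptotic independence of
close pairs as well as their intensity.

\section{Estimates on the kernel}\label{sec:kernel}

Fix an integer $m\geq0$. For $a=(a_{1},\ldots,a_{m})\in\C^{m}$, put
$P_{a}(z)=\prod_{i=1}^{m}(z-a_{i})$. Let $\E_{a}$ denote expectation for the
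configuration $\xi=\sum_{j=1}^{n-m}\delta_{z_{j}}$ of $n-m$ particles with joint
density proportional to
\begin{align}\label{conditioned}
\prod_{1\leq j<k\leq n-m}|z_{j}-z_{k}|^{2}
\prod_{j=1}^{n-m}|P_{a}(z_{j})|^{2}e^{-nQ(z_{j})}.
\end{align}
This is \eqref{gas} with $m$ particles held at $a_{1},\ldots,a_{m}$, and for
$m=0$ it is \eqref{gas} itself. Below, $n$ is always large, $C$ denotes
constants independent of $n$, $a$ and the points involved, and $D(z,r)$ is the
closed disk with center $z$ and radius $r$.

Let $\mathcal{P}_{n}$ be the space of polynomials of degree less than $n$, with
norm $\|p\|^{2}=\int|p|^{2}e^{-nQ}d^{2}z$. The multiples of $P_{a}$ form a
subspace $V_{a}\subset\mathcal{P}_{n}$ of dimension $n-m$. Let
$\mathbf{p}=(p_{1},\ldots,p_{n-m})$ be an orthonormal basis of $V_{a}$, viewed as
a map from $\C$ to the Hermitian space $\C^{n-m}$. By Vandermonde's formula,
\eqref{conditioned} is proportional to
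$|\det(p_{i}(z_{j}))|^{2}\prod_{j}e^{-nQ(z_{j})}$. Hence $\xi$ is determinantal
(see \cite[Section 4.5]{HKPV}), with correlation functions
\begin{align}\label{det}
\rho_{k}^{a}(w_{1},\ldots,w_{k})=\det\big(K^{a}(w_{i},w_{j})\big)_{i,j=1}^{k},
\quad K^{a}(z,w)=\langle\mathbf{p}(z),\mathbf{p}(w)\rangle
e^{-\frac{n}{2}(Q(z)+Q(w))}.
\end{align}
The Cauchy--Schwarz inequality and orthonormality give
\begin{align}\label{extremal}
\rho_{1}^{a}(z)=\max_{p\in V_{a},\,\|p\|=1}|p(z)|^{2}e^{-nQ(z)},
\qquad\int_{\C}\rho_{1}^{a}(z)d^{2}z=n-m.
\end{align}

By \eqref{rho}, the function $\hQ$ is continuous on $\C$, harmonic outside
$\cS$, and equal to $2\log|z|+\bigO(1)$ at infinity. Thus
$Q-\hQ\geq\epsilon\log|z|-C$ for large $|z|$, and the set
$\{Q=\hQ\}\supset\cS$ is compact. Fix a compact neighborhood $\cN$ of this set.
There are $c,n_{0}>0$ such that
\begin{align}\label{tail}
Q-\hQ\geq c\ \mbox{ on }\C\setminus\cN,\qquad e^{-n_{0}(Q-\hQ)}\in L^{1}(\C).
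\end{align}

We now rescale around a point $z\in\cN$. With
$\partial=\frac12(\partial_{x}-i\partial_{y})$, set
\begin{align*}
&b(z)=\tfrac14\Delta Q(z),\qquad
H_{z}(h)=\tfrac12Q(z)+\partial Q(z)\,h+\tfrac12\partial^{2}Q(z)\,h^{2},\\
&q_{z}(\zeta)=nQ(z+\zeta/\sqrt{n})-2n\re H_{z}(\zeta/\sqrt{n}).
\end{align*}
Taylor's formula reads $Q(z+h)=2\re H_{z}(h)+b(z)|h|^{2}+o(|h|^{2})$, uniformly
for $z\in\cN$. Hence $q_{z}(0)=0$ and
\begin{align}\label{taylor}
q_{z}(\zeta)\to b(z)|\zeta|^{2}\qquad
\mbox{as $n\to\infty$, uniformly for $z\in\cN$ and bounded $\zeta$.}
\end{align}
To a scalar or vector-valued polynomial $p$ we associate the entire function
\begin{align*}
T_{z}p(\zeta)=n^{-1/2}\,p(z+\zeta/\sqrt{n})\,e^{-nH_{z}(\zeta/\sqrt{n})},
\end{align*}
which satisfies
\begin{align}\label{modulus}
|T_{z}p(\zeta)|^{2}e^{-q_{z}(\zeta)}=n^{-1}|p(w)|^{2}e^{-nQ(w)},
\qquad w=z+\zeta/\sqrt{n}.
\end{align}

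\begin{lemma}[One-point function]\label{lem:one}
We have
\begin{align}\label{bound}
\rho_{1}^{a}\leq Cn\,e^{-n(Q-\hQ)}\leq Cn\qquad\mbox{on }\C.
\end{align}
Moreover, $n^{-1}\rho_{1}^{a}\to\rho$ in $L^{1}(\C)$ as $n\to\infty$, uniformly
for $a\in\C^{m}$.
\end{lemma}

\begin{proof}
Let $r_{n}(z)$ be the maximum of $n^{-1}|p(z)|^{2}e^{-nQ(z)}$ over all
$p\in\mathcal{P}_{n}$ with $\|p\|=1$. By \eqref{extremal},
$n^{-1}\rho_{1}^{a}\leq r_{n}$ for every $a$.

Take such a $p$, a point $z\in\cN$ and a fixed $R>0$. By \eqref{modulus},
$\int|T_{z}p|^{2}e^{-q_{z}}d^{2}\zeta=1$. The sub-mean value inequality on
circles centered at $0$, followed by \eqref{taylor}, gives
\begin{align*}
|T_{z}p(0)|^{2}\int_{D(0,R)}e^{-b(z)|\zeta|^{2}}d^{2}\zeta
\leq\int_{D(0,R)}|T_{z}p(\zeta)|^{2}e^{-b(z)|\zeta|^{2}}d^{2}\zeta\leq1+o(1),
\end{align*}
uniformly in $p$ and $z$. The maximum of $|T_{z}p(0)|^{2}$ over $p$ is
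$r_{n}(z)$. Taking first $R=1$, and then $R$ arbitrarily large, we obtain
\begin{align}\label{local}
r_{n}\leq C\quad\mbox{and}\quad
\limsup_{n\to\infty}r_{n}\leq\frac{\max(b,0)}{\pi}\qquad\mbox{on }\cN.
\end{align}
The function $\log|p|^{2}-n\hQ$ is at most $\log(Cn)$ on $\cS$, by \eqref{EL}
and \eqref{local}. It is upper semicontinuous on $\C$, subharmonic outside
$\cS$, and tends to $-\infty$ at infinity since $\deg p<n$. By the maximum
principle it is at most $\log(Cn)$ everywhere. Thus
$r_{n}\leq Ce^{-n(Q-\hQ)}$, which proves \eqref{bound}.

We claim that $\limsup r_{n}\leq\rho$ almost everywhere. Where $Q>\hQ$ we have
$r_{n}\to0$. Where $Q=\hQ$ the claim follows from \eqref{rho} and \eqref{local},
except on the set
\begin{align*}
E=\{z\notin\cS:Q(z)=\hQ(z),\ b(z)>0\}.
\end{align*}
This set is empty under the hypotheses of \cite{Ch}, and it always has zero
area. Indeed, $g=Q-\hQ\geq0$ is $C^{2}$ outside $\cS$, and on $E$ we have
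$\nabla g=0$ and $\Delta g=4b>0$. So $E$ is covered by the sets
$\{g_{x}=0,\,g_{xx}\neq0\}$ and $\{g_{y}=0,\,g_{yy}\neq0\}$, which are locally
$C^{1}$ curves by the implicit function theorem.

By \eqref{tail} and dominated convergence, $\int(r_{n}-\rho)_{+}\to0$. Since
$\int\rho=1$ and $\int n^{-1}\rho_{1}^{a}=1-\frac{m}{n}$, we conclude that
\[
\int|n^{-1}\rho_{1}^{a}-\rho|=\frac{m}{n}+2\int(n^{-1}\rho_{1}^{a}-\rho)_{+}
\leq\frac{m}{n}+2\int(r_{n}-\rho)_{+}\to0.\qedhere
\]
\end{proof}

Define
\begin{align*}
\lambda_{n}^{a}(u,z)=n^{-3/2}\rho_{2}^{a}(z,z+n^{-3/4}u),\qquad
\lambda(u,z)=\pi\rho(z)^{3}|u|^{2}.
\end{align*}
The first function is the intensity of pairs with location $z$ and rescaled gap
$u$. The second is the density of the measure \eqref{intensity}.

\begin{lemma}[Close pairs]\label{lem:two}
For each $\tau>0$, we have $\lambda_{n}^{a}\to\lambda$ in
$L^{1}(D(0,\tau)\times\C)$ as $n\to\infty$, uniformly for $a\in\C^{m}$.
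\end{lemma}

\begin{proof}
It suffices to prove convergence along an arbitrary sequence $a=a(n)\in\C^{m}$.
By \eqref{det}, $\rho_{2}^{a}(z,w)\leq\rho_{1}^{a}(z)\rho_{1}^{a}(w)$, so
\eqref{bound} and \eqref{tail} give
\begin{align*}
\int_{\C\setminus\cN}\lambda_{n}^{a}(u,z)d^{2}z\leq Cn^{1/2}e^{-c(n-n_{0})}\to0.
\end{align*}
As $\lambda$ vanishes for $z\notin\cN$, it remains to consider $z\in\cN$. Put
$F_{z}=T_{z}\mathbf{p}$ and $G_{z}=|F_{z}|^{2}$. By \eqref{modulus},
\begin{align}\label{G}
G_{z}(\zeta)=n^{-1}\rho_{1}^{a}(z+\zeta/\sqrt{n})\,e^{q_{z}(\zeta)}.
\end{align}
Hence $|F_{z}|\leq C$ on $D(0,2)$, by \eqref{taylor} and \eqref{bound}. Let
$D=D(0,1)$. Cauchy's estimates, whose constants do not depend on the dimension
of the target space, yield
\begin{align}\label{cauchy}
|F_{z}|+|F_{z}'|+|F_{z}''|+|F_{z}'''|\leq C\ \mbox{ on }D,
\qquad\mbox{and so}\qquad\|G_{z}\|_{C^{3}(D)}\leq C.
\end{align}

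\underline{Step 1: reduction to $G_{z}$.} The Gram determinant
$\Gamma(x,y)=|x|^{2}|y|^{2}-|\langle x,y\rangle|^{2}$ satisfies
$\Gamma(x,y)=\Gamma(x,y-x)$, and $\Gamma(sx,ty)=|st|^{2}\Gamma(x,y)$ for
$s,t\in\C$. By \eqref{det},
\begin{align*}
\rho_{2}^{a}(z,z+\zeta/\sqrt{n})
=n^{2}e^{-q_{z}(\zeta)}\,\Gamma\big(F_{z}(0),F_{z}(\zeta)-F_{z}(0)\big).
\end{align*}
Take $\zeta=n^{-1/4}u$ with $|u|\leq\tau$. Then $q_{z}(\zeta)\to0$ by
\eqref{taylor}, and
$n^{1/4}(F_{z}(\zeta)-F_{z}(0))=uF_{z}'(0)+\bigO(n^{-1/4})$ by \eqref{cauchy}.
Therefore, uniformly for $|u|\leq\tau$ and $z\in\cN$,
\begin{align*}
\lambda_{n}^{a}(u,z)=|u|^{2}W_{n}(z)+o(1),\qquad
W_{n}(z):=\Gamma\big(F_{z}(0),F_{z}'(0)\big)\in[0,C].
\end{align*}
We must show that $W_{n}\to\pi\rho^{3}$ in $L^{1}(\cN)$. Since $F_{z}$ is
holomorphic, $\partial_{\zeta}G_{z}=\langle F_{z}',F_{z}\rangle$ and
$\partial_{\zeta}\partial_{\bar\zeta}G_{z}=|F_{z}'|^{2}$, so that
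\begin{align}\label{W}
W_{n}(z)=G_{z}(0)\,\partial_{\zeta}\partial_{\bar\zeta}G_{z}(0)
-|\partial_{\zeta}G_{z}(0)|^{2}.
\end{align}

\underline{Step 2: the limit of $G_{z}$.} By Lemma \ref{lem:one} and the
continuity of translations in $L^{1}(\C)$,
\begin{align*}
\|n^{-1}\rho_{1}^{a}(\cdot+\zeta/\sqrt{n})-\rho\|_{L^{1}}
\leq\|n^{-1}\rho_{1}^{a}-\rho\|_{L^{1}}
+\|\rho(\cdot+\zeta/\sqrt{n})-\rho\|_{L^{1}}\to0
\end{align*}
uniformly for $\zeta\in D$. With \eqref{G} and \eqref{taylor}, this gives
\begin{align*}
\int_{\cN}\int_{D}\big|G_{z}(\zeta)-\rho(z)e^{b(z)|\zeta|^{2}}\big|
\,d^{2}\zeta\,d^{2}z\to0.
\end{align*}
So every subsequence has a further subsequence along which, for almost every
$z\in\cN$, we have $G_{z}\to\rho(z)e^{b(z)|\zeta|^{2}}$ in $L^{1}(D)$. For such a
$z$, the functions $G_{z}$ form a relatively compact sequence in $C^{2}(D)$, by
\eqref{cauchy} and the Arzel\`a--Ascoli theorem. The convergence therefore holds
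in $C^{2}(D)$, and \eqref{W} and \eqref{rho} give
\begin{align*}
W_{n}(z)\to\rho(z)^{2}b(z)=\pi\rho(z)^{3}.
\end{align*}
By bounded convergence, $W_{n}\to\pi\rho^{3}$ in $L^{1}(\cN)$ along the further
subsequence. As the first subsequence was arbitrary, the whole sequence
converges.
\end{proof}

\section{Proofs of main results}\label{sec:proof}

Write $\eta(f)=\int f\,d\eta$. We use two textbook facts. First, point processes
$\eta_{n}$ on a locally compact, second countable Hausdorff space converge weakly
to $\eta$ if and only if $\eta_{n}(f)\to\eta(f)$ in law for every continuous
$f\geq0$ with compact support \cite[Theorem 16.16]{Ka}. Second, if
$\E e^{tZ}<\infty$ for all real $t$ and every moment of $X_{n}$ converges to the
corresponding moment of $Z$, then $X_{n}\to Z$ in law
\cite[Theorems 30.1 and 30.2]{Bi}.

Fix $\tau>0$ and a Borel function $f:\HH_{+}\times\C\to[0,1]$ such that
$f(u,z)=0$ for $|u|>\tau$. Set $\tau_{n}=\tau n^{-3/4}$ and
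\begin{align*}
X=X(\xi)=\sum_{z,w\in\xi,\ z\prec w}f\big(n^{3/4}(w-z),z\big),\qquad Z=\chi(f).
\end{align*}
Unless indicated otherwise, integrals in this section are over $\HH_{+}\times\C$
with respect to $d^{2}u\,d^{2}z$. Since $\chi$ is Poisson,
$\E e^{tZ}=\exp\int(e^{tf}-1)\lambda$, which is finite for all $t$.
Differentiating in $t$ and comparing Taylor coefficients, we get the following
case of Mecke's formula:
\begin{align}\label{mecke}
\E Z^{k+1}=\int f(u,z)\,\E\big[(f(u,z)+Z)^{k}\big]\,\lambda(u,z),\qquad k\geq0.
\end{align}

The gas obeys a similar identity. If two of the particles in
\eqref{conditioned} are held at $z$ and $w$, then the conditional density of the
others is again of the form \eqref{conditioned}, with $a$ replaced by
$(a,z,w)\in\C^{m+2}$. Moreover, $\rho_{2}^{a}$ is $(n-m)(n-m-1)$ times the
marginal density of two particles. Hence, by symmetry and Fubini's theorem, for
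every measurable $g\geq0$,
\begin{align}\label{palm}
\E_{a}\sum_{z,w\in\xi,\ z\prec w}g\big(n^{3/4}(w-z),z,\xi-\delta_{z}-\delta_{w}\big)
=\int\E_{(a,z,w)}\big[g(u,z,\xi)\big]\,\lambda_{n}^{a}(u,z),
\end{align}
where $w=z+n^{-3/4}u$ on the right-hand side.

We also need to know that a given disk of radius $2\tau_{n}$ is rarely occupied.
Let $N_{z}=\xi(D(z,2\tau_{n}))$. By Hadamard's inequality and \eqref{bound},
$\rho_{j}^{a}\leq(Cn)^{j}$, so the $j$-th factorial moment of $N_{z}$ is at most
$(4\pi Cn\tau_{n}^{2})^{j}=\bigO(n^{-j/2})$. The $k$-th moment is a fixed linear
combination of the factorial moments of orders $1,\ldots,k$. Thus, for fixed
$k\geq1$ and $m\geq0$,
\begin{align}\label{empty}
\E_{a}N_{z}^{k}=\bigO(n^{-1/2})\qquad
\mbox{uniformly for $z\in\C$ and $a\in\C^{m}$.}
\end{align}

\begin{lemma}\label{lem:moments}
For all integers $k,m\geq0$, we have $\E_{a}X^{k}\to\E Z^{k}$ as $n\to\infty$,
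uniformly for $a\in\C^{m}$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $m$ simultaneously. The case $k=0$ is trivial.
Assume the statement for the exponents $0,\ldots,k$. Expanding one factor of
$X^{k+1}$ as a sum over pairs and applying \eqref{palm}, we find
\begin{align}\label{recursion}
\E_{a}X^{k+1}=\int f(u,z)\,
\E_{(a,z,w)}\big[X(\xi+\delta_{z}+\delta_{w})^{k}\big]\,\lambda_{n}^{a}(u,z).
\end{align}
Only $|u|\leq\tau$, that is $|w-z|\leq\tau_{n}$, contributes. In that case
\begin{align*}
X(\xi+\delta_{z}+\delta_{w})=f(u,z)+X(\xi)+Y,\qquad0\leq Y\leq2N_{z},
\end{align*}
where $Y$ is the contribution of the pairs made of a point of $\xi$ and one of
$z,w$. By the binomial theorem and the induction hypothesis with $m+2$ in place
of $m$,
\begin{align*}
\E_{(a,z,w)}\big[(f(u,z)+X)^{k}\big]\to\E\big[(f(u,z)+Z)^{k}\big]
\end{align*}
uniformly in $a$, $u$ and $z$, and the limit is a bounded function of $(u,z)$.
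The same holds with $X+Y$ in place of $X$: this is trivial for $k=0$, and follows
from Minkowski's inequality and \eqref{empty} for $k\geq1$. By
Lemma \ref{lem:two}, the right-hand side of \eqref{recursion} therefore tends to
the right-hand side of \eqref{mecke}, uniformly for $a\in\C^{m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $m=0$, so that $a$ is empty. Lemma \ref{lem:moments} and the method of
moments give
\begin{align}\label{law}
X\to\chi(f)\qquad\mbox{in law.}
\end{align}
The sum $\chi^{(n)}(f)$ consists of those terms of $X$ that come from the pairs
$(z_{i},z_{i^{*}})$. If $\chi^{(n)}(f)\neq X$, there are thus $i<j$ with
$j\neq i^{*}$ and $|z_{j}-z_{i}|\leq\tau_{n}$, and then $z_{i^{*}}$ is a third
particle in $D(z_{i},\tau_{n})$. As in \cite{SJ,Ch}, such triples are rare: by
\eqref{palm}, \eqref{empty} and Lemma \ref{lem:two},
\begin{align*}
\PP\big(\chi^{(n)}(f)\neq X\big)
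\leq\int\mathbf{1}_{\{|u|\leq\tau\}}\,\E_{(z,w)}[N_{z}]\,\lambda_{n}^{a}(u,z)
=\bigO(n^{-1/2}).
\end{align*}
Hence $\chi^{(n)}(f)\to\chi(f)$ in law. Every nonnegative continuous function
with compact support is a constant multiple of some $f$ as above, so
$\chi^{(n)}\to\chi$ weakly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In \eqref{law} we may take $f$ independent of $z$. It follows that
$\sum_{i<j}\delta_{n^{3/4}(z_{j}-z_{i})}$ converges weakly to the Poisson process
on $\HH_{+}$ with intensity
\begin{align*}
\cJ|u|^{2}\frac{d^{2}u}{\pi}=\cJ t^{3}dt\,\frac{d\theta}{\pi},
\qquad u=te^{i\theta}.
\end{align*}
Almost surely this process has infinitely many points, with distinct moduli and
none on the real axis. At such a configuration, the polar coordinates
$(t_{\ell},\theta_{\ell})_{\ell=1}^{k}$ of the $k$ points closest to $0$ are
continuous for the vague topology, so the continuous mapping theorem gives the
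convergence in law. The intensity is a product measure. Hence the angles are
uniform and independent of each other and of the moduli, while the numbers
$s_{\ell}=\frac{\cJ}{4}t_{\ell}^{4}$ are the arrival times of a Poisson process
of rate one. The vector $(s_{1},\ldots,s_{k})$ has density $e^{-s_{k}}$ on
$\{0<s_{1}<\dots<s_{k}\}$, and $s_{k}$ has density $s^{k-1}e^{-s}/(k-1)!$.
Changing variables gives the stated densities.
\end{proof}

\begin{remark}\label{rem:singular}
Once \eqref{rho} and \eqref{EL} are known, derivatives of $Q$ are used only near
$\cN$, and \eqref{tail} requires only lower semicontinuity and \eqref{growth}.
The same proofs therefore apply to any lower semicontinuous
$Q:\C\to\R\cup\{+\infty\}$ that satisfies \eqref{growth}--\eqref{EL} and is
$C^{2}$ on an open set containing $\{Q=\hQ\}$: one chooses $\cN$ inside that open
set. For fixed $\alpha>0$, this covers the induced Ginibre potential
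$|z|^{2}-2\alpha\log|z|$ and the truncated unitary potential
$-\alpha\log(1-|z|^{2})$ (set to $+\infty$ for $|z|\geq1$). In these two cases
the limit law was observed numerically in \cite{Ch}.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Am} Y. Ameur, Near-boundary asymptotics for correlation kernels,
\textit{J. Geom. Anal.} \textbf{23} (2013), 73--95.

\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov, Berezin transform in
polynomial Bergman spaces, \textit{Comm. Pure Appl. Math.} \textbf{63} (2010),
1533--1584.

\bibitem{AKM} Y. Ameur, N.-G. Kang and N. Makarov, Rescaling Ward identities in
the random normal matrix model, \textit{Constr. Approx.} \textbf{50} (2019),
63--127.

\bibitem{BAB} G. Ben Arous and P. Bourgade, Extreme gaps between eigenvalues of
random matrices, \textit{Ann. Probab.} \textbf{41} (2013), 2648--2681.

\bibitem{Be} R. J. Berman, Bergman kernels for weighted polynomials and weighted
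equilibrium measures of $\C^{n}$, \textit{Indiana Univ. Math. J.} \textbf{58}
(2009), 1921--1946.

\bibitem{Bi} P. Billingsley, \textit{Probability and Measure}, 3rd edition,
Wiley, 1995.

\bibitem{Bo} P. Bourgade, Extreme gaps between eigenvalues of Wigner matrices,
arXiv:1812.10376.

\bibitem{Ch} C. Charlier, Smallest gaps of the two-dimensional Coulomb gas,
arXiv:2507.23502.

\bibitem{FW} R. Feng and D. Wei, Small gaps of circular $\beta$-ensemble,
\textit{Ann. Probab.} \textbf{49} (2021), 997--1032.

\bibitem{FY} R. Feng and D. Yao, Smallest distances between zeros of Gaussian
analytic functions, arXiv:2604.26316.

\bibitem{HM} H. Hedenmalm and N. Makarov, Coulomb gas ensembles and Laplacian
growth, \textit{Proc. London Math. Soc.} \textbf{106} (2013), 859--907.

\bibitem{HW} H. Hedenmalm and A. Wennman, Planar orthogonal polynomials and
boundary universality in the random normal matrix model, \textit{Acta Math.}
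\textbf{227} (2021), 309--406.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag,
\textit{Zeros of Gaussian Analytic Functions and Determinantal Point Processes},
American Mathematical Society, 2009.

\bibitem{Ka} O. Kallenberg, \textit{Foundations of Modern Probability}, 2nd
edition, Springer, 2002.

\bibitem{LM} P. Lopatto and M. Meeker, Smallest gaps between eigenvalues of real
Gaussian matrices, arXiv:2403.09521.

\bibitem{LO} P. Lopatto and M. Otto, Maximum gap in complex Ginibre matrices,
arXiv:2501.04611.

\bibitem{Ot} M. Otto, Couplings and Poisson approximation for stabilising
functionals of determinantal point processes, \textit{Combin. Probab. Comput.}
\textbf{34} (2025), 635--648.

\bibitem{ST} E. B. Saff and V. Totik, \textit{Logarithmic Potentials with
External Fields}, Springer, 1997.

\bibitem{SJ} D. Shi and Y. Jiang, Smallest gaps between eigenvalues of random
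matrices with complex Ginibre, Wishart and universal unitary ensembles,
arXiv:1207.4240.

\bibitem{ShT} T. Shirai and Y. Takahashi, Random point fields associated with
certain Fredholm determinants I: fermion, Poisson and boson point processes,
\textit{J. Funct. Anal.} \textbf{205} (2003), 414--463.

\bibitem{So} A. Soshnikov, Statistics of extreme spacing in determinantal random
point processes, \textit{Mosc. Math. J.} \textbf{5} (2005), 705--719.

\end{thebibliography}
\end{document}
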